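\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On Thom classes, orientability, and Poincar\'e duality\\ of GKM graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goertsches, Konstantis, and Zoller proved that an abstract GKM graph with free equivariant cohomology is orientable if and only if its rational graph cohomology satisfies Poincar\'e duality, if and only if its top cohomology is nonzero. We give a short, self-contained proof, in which both directions come from evaluating a linear functional on the Thom classes of vertices and edges. We also obtain short proofs of their results on subgraphs and on connectivity.
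\end{abstract}

\section{Introduction}

For a large class of torus actions on compact manifolds, the rational cohomology ring can be read off from a labeled graph which records the fixed points and the invariant $2$-spheres between them \cite{GKM}. Guillemin and Zara \cite{GZ99,GZ01} turned the properties of this graph into axioms. The resulting \emph{abstract GKM graphs} have an equivariant cohomology $H_T^*(\Gamma)$, which is an algebra over the polynomial ring $R=H^*(BT)$, and an ordinary cohomology $H^*(\Gamma)$, whether or not they come from a manifold.

A graph that does come from a closed orientable manifold has Poincar\'e duality. It also satisfies a sign condition along closed edge paths, which was introduced in \cite{GKZ22} under the name \emph{orientability}. Goertsches, Konstantis, and Zoller recently showed that the two properties agree on the level of graphs. The purpose of this note is to give a simpler proof of their theorem.

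\begin{thm}[{\cite[Theorem 1.1]{GKZ26}}]\label{thm:main}
Suppose that the equivariant cohomology of a $d$-valent abstract $T^k$-GKM graph $\Gamma$ is free over $R$. Then each of the following statements implies the other three.
\begin{enumerate}
\item The graph $\Gamma$ is orientable.
\item The space $H^{2d}(\Gamma)$ is nonzero.
\item The space $H^{2d}(\Gamma)$ is one-dimensional, and the Thom class of each vertex spans it.
\item The algebra $H^*(\Gamma)$ satisfies Poincar\'e duality in dimension $2d$.
\end{enumerate}
\end{thm}

The proof in \cite{GKZ26} has two halves. For orientable graphs, duality is proved by induction over subgraphs, using cohomology with compact support and two Mayer--Vietoris sequences. For nonorientable graphs, one constructs an orientation covering, shows that its cohomology is again free, applies the first half to it, and decomposes a Thom class under the deck transformation. Earlier, Luo \cite{Luo} had proved $\dim H^{2d}(\Gamma)\leq 1$ for certain graphs drawn in general position in the plane.

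We replace both halves by one observation. For an edge $e$ from $v$ to $w$, with label $\alpha_e$ and orientation sign $\eta(e)$, the Thom classes satisfy
\[
\alpha_e\Th_e=\Th_v-\eta(e)\Th_w.
\]
So if $\lambda\colon H_T^*(\Gamma)\to R$ is $R$-linear, then the values $\lambda(\Th_v)$ satisfy the GKM congruences, twisted by $\eta$. This identifies the dual module of $H^*_T(\Gamma)$ for every GKM graph (Theorem~\ref{thm:duality}). Theorem~\ref{thm:main} follows by taking for $\lambda$ a coordinate function of a basis. The coordinate of a generator of degree $2d$ yields an orientation, and in the presence of an orientation every coordinate yields a Poincar\'e dual class. No subgraphs, exact sequences, or coverings are needed.

The ingredients have the following precedents. The relation between Thom classes is from \cite[Section 2]{GKZ22}, where it is used to show that $\Th_v$ vanishes in $H^*(\Gamma)$ for nonorientable $\Gamma$. Proposition~\ref{prop:ABBV} and its proof are the localization theorem of Guillemin--Zara \cite[Theorem 2.2]{GZ99}, with signs inserted as in \cite[Section 3]{GKZ26}. For signed graphs, Guillemin and Zara \cite{GZ03} observed that a tuple of polynomials is a class exactly when its integrals against all classes are polynomials. This is recalled by McDaniel \cite{McD}, who also shows that the existence of an integral is equivalent to a holonomy condition; see \cite{Pab} for a related criterion on Hamiltonian manifolds. Fiebig \cite[Sections 3.2 and 5]{Fie} studies the dual module for moment graphs by evaluating on classes supported at a vertex or an edge. Finally, the isomorphism of Theorem~\ref{thm:duality} is implicit in \cite{GKZ26}, where it comes out of the Mayer--Vietoris argument (see Remark~\ref{rem:cover}). Our contribution is to prove this isomorphism directly and to deduce all of Theorem~\ref{thm:main} from it. None of the results just mentioned is assumed.

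Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:ABBV} and~\ref{sec:PD} treat integration and duality, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:conn}, which is not needed for that proof, recovers the other two theorems from the introduction of \cite{GKZ26}.

\section{Preliminaries}\label{sec:prelim}

Let $R=\QQ[x_1,\ldots,x_k]$ with $\deg x_i=2$, and let $R^+$ be the ideal of polynomials without constant term. We view elements of $\ZZ^k$ as linear forms in $R$.

Throughout, $\Gamma$ is a finite connected $d$-valent graph with vertex set $V$. Multiple edges are allowed, loops are not. We write $e\colon v\to w$ for an oriented edge, $\bar e$ for its reverse, and $E_v$ for the set of oriented edges starting at $v$.

\begin{defn}\label{defn:GKM}
The graph $\Gamma$ is an \emph{abstract $T^k$-GKM graph} if its edges carry nonzero labels $\alpha_e=\alpha_{\bar e}\in\ZZ^k$, given up to sign, with the following properties.
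\begin{enumerate}
\item[(a)] The labels at each vertex are pairwise linearly independent.
\item[(b)] There is a \emph{connection}, i.e., a bijection $\nabla_e\colon E_v\to E_w$ for each $e\colon v\to w$, such that $\nabla_e e=\bar e$, $\nabla_{\bar e}=\nabla_e^{-1}$, and
\[
\alpha_{\nabla_e e'}\in\varepsilon(e,e')\,\alpha_{e'}+\ZZ\alpha_e\qquad\text{for all } e'\in E_v\setminus\{e\},
\]
with signs $\varepsilon(e,e')\in\{\pm1\}$.
\end{enumerate}
\end{defn}

We fix a connection and a sign for each label, keeping $\alpha_e=\alpha_{\bar e}$. By (a), this determines the $\varepsilon(e,e')$, and $\varepsilon(\bar e,\nabla_ee')=\varepsilon(e,e')$.

\begin{defn}[\cite{GKZ22}]
For $e\in E_v$ let $\eta(e)=\eta(\bar e)=-\prod_{e'\in E_v\setminus\{e\}}\varepsilon(e,e')$. We call $\Gamma$ \emph{orientable} if the product of the $\eta(e)$ along every closed edge path is $1$.
\end{defn}

For $v\in V$ and $e\in E_v$ put
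\[
\pi_v=\prod_{e'\in E_v}\alpha_{e'},\qquad \pi_e=\pi_v/\alpha_e .
\]
By (a), the prime element $\alpha_e$ of $R$ divides neither $\pi_e$ nor $\pi_{\bar e}$. Multiplying the relations in (b) gives
\begin{equation}\label{eq:eta}
\pi_{\bar e}\equiv-\eta(e)\,\pi_e \pmod{\alpha_e}.
\end{equation}

\begin{defn}
The \emph{equivariant cohomology} of $\Gamma$ and its \emph{twisted} version are the graded $R$-modules
\begin{align*}
H_T^*(\Gamma)&=\{f\in R^V\mid f_v\equiv f_w \bmod \alpha_e\ \text{ for all } e\colon v\to w\},\\
H_T^*(\Gamma;\eta)&=\{g\in R^V\mid g_v\equiv \eta(e)g_w \bmod \alpha_e\ \text{ for all } e\colon v\to w\}.
\end{align*}
We call their elements \emph{classes} and \emph{twisted classes}. The \emph{ordinary cohomology} of $\Gamma$ is the graded algebra $H^*(\Gamma)=H_T^*(\Gamma)/R^+H_T^*(\Gamma)$. It satisfies \emph{Poincar\'e duality in dimension $2d$} if there is a linear form $\epsilon$ on $H^{2d}(\Gamma)$, extended by zero to the other degrees, such that $a\mapsto(b\mapsto\epsilon(ab))$ is an isomorphism $H^*(\Gamma)\to\Hom_\QQ(H^*(\Gamma),\QQ)$.
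\end{defn}

Products are taken vertexwise. A class times a twisted class is a twisted class, and the product of two twisted classes is a class. Since $R$ is Noetherian, $H_T^*(\Gamma)\subset R^V$ is finitely generated, so $H^*(\Gamma)$ has finite dimension. Since $\Gamma$ is connected, $H^0(\Gamma)=\QQ$.

\begin{lem}\label{lem:orientation}
The graph $\Gamma$ is orientable if and only if $H_T^0(\Gamma;\eta)\neq0$. In this case there is a twisted class $\Psi$ with values in $\{\pm1\}$.
\end{lem}

\begin{proof}
A twisted class of degree $0$ is a tuple $c\in\QQ^V$ with $c_v=\eta(e)c_w$ for all $e\colon v\to w$. If $c\neq0$, then $c$ vanishes nowhere, so the product of the $\eta(e)$ along any closed path is $1$. Conversely, if $\Gamma$ is orientable, let $\Psi_w$ be the product of the $\eta(e)$ along any path from a fixed vertex to $w$.
\end{proof}

\begin{defn}[\cite{GZ01,GKZ22}]
The \emph{Thom class} $\Th_v$ of a vertex has the value $\pi_v$ at $v$. The \emph{Thom class} $\Th_e$ of an edge $e\colon v\to w$ has the values $\pi_e$ at $v$ and $-\eta(e)\pi_{\bar e}$ at $w$. All other values are zero.
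\end{defn}

Both are classes. Indeed, the congruence for $\Th_e$ along $e$ is \eqref{eq:eta}, and in every other congruence both sides are divisible by the label in question. Comparing values at $v$ and $w$, we find
\begin{equation}\label{eq:Thom}
\alpha_e\Th_e=\Th_v-\eta(e)\Th_w .
\end{equation}

\section{ABBV localization for twisted classes}\label{sec:ABBV}

For $h\in R^V$ consider the rational function
\[
I(h)=\sum_{v\in V}\frac{h_v}{\pi_v}.
\]
The map $I$ is $R$-linear and lowers degrees by $2d$.

\begin{prop}[cf.\ {\cite[Theorem 2.2]{GZ99}}]\label{prop:ABBV}
If $h$ is a twisted class, then $I(h)\in R$.
\end{prop}

\begin{proof}
As $R$ is factorial, it suffices to show that no label $\ell$ divides the reduced denominator of $I(h)$. By (a), each vertex lies on at most one edge whose label is proportional to $\ell$. If $v$ lies on none, then $\ell\nmid\pi_v$. The other vertices come in pairs, joined by such an edge $e\colon v\to w$, and a pair contributes
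\[
\frac{h_v}{\pi_v}+\frac{h_w}{\pi_w}=\frac{h_v\pi_{\bar e}+h_w\pi_e}{\alpha_e\,\pi_e\pi_{\bar e}} .
\]
By \eqref{eq:eta}, the numerator is congruent to $(h_w-\eta(e)h_v)\pi_e\equiv0$ modulo $\alpha_e$. So $\alpha_e$ cancels, and the remaining denominator $\pi_e\pi_{\bar e}$ is prime to $\ell$.
\end{proof}

\section{Twisted Poincar\'e duality}\label{sec:PD}

The next statement requires neither orientability nor freeness.

\begin{thm}\label{thm:duality}
For every GKM graph $\Gamma$, the map
\[
H_T^*(\Gamma;\eta)\longrightarrow\Hom_R(H_T^*(\Gamma),R),\qquad g\longmapsto\bigl(f\mapsto I(gf)\bigr),
\]
is an isomorphism. Its inverse is $\lambda\mapsto(\lambda(\Th_v))_{v\in V}$.
\end{thm}

\begin{proof}
The map is well-defined by Proposition~\ref{prop:ABBV}, and injective because $I(g\Th_v)=g_v$. Given $\lambda\in\Hom_R(H_T^*(\Gamma),R)$, put $g_v=\lambda(\Th_v)$. Applying $\lambda$ to \eqref{eq:Thom} gives
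\[
g_v-\eta(e)g_w=\alpha_e\,\lambda(\Th_e),
\]
so $g$ is a twisted class. With $P=\prod_{v}\pi_v$, every class $f$ satisfies
\begin{equation}\label{eq:span}
Pf=\sum_{v\in V}\frac{P}{\pi_v}\,f_v\,\Th_v .
\end{equation}
Applying $\lambda$ and dividing by $P$, we get $\lambda(f)=I(gf)$.
\end{proof}

\begin{rem}
Together with Lemma~\ref{lem:orientation}, this shows that $\Gamma$ is orientable if and only if there is a nonzero $R$-linear map $H_T^*(\Gamma)\to R$ of degree $-2d$. In particular we recover the fact, known from \cite{GKZ22}, that orientability does not depend on the connection or on the signs of the labels.
\end{rem}

\begin{rem}\label{rem:cover}
The module $H_T^*(\Gamma;\eta)$ plays the role of cohomology with coefficients in the orientation local system. For nonorientable $\Gamma$ it is isomorphic to the $(-1)$-eigenspace $N$ of the deck transformation in the cohomology of the orientation covering. The isomorphism $N\cong\Hom_R(H_T^*(\Gamma),R)$ occurs in the proof of \cite[Lemma 5.3]{GKZ26}, as a consequence of duality for the covering.
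\end{rem}

\section{Orientability conditions}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Freeness is used only through the following claim.
\begin{quote}
$(*)$ \emph{If a class $f$ has nonzero image in $H^*(\Gamma)$, then there is a twisted class $g$ such that the polynomial $I(gf)$ has nonzero constant term.}
\end{quote}
To see this, choose an $R$-basis of $H_T^*(\Gamma)$. As $f\notin R^+H_T^*(\Gamma)$, one of the coordinate functions $\lambda\colon H_T^*(\Gamma)\to R$ satisfies $\lambda(f)\notin R^+$. By Theorem~\ref{thm:duality}, $\lambda(f)=I(gf)$ for a twisted class $g$.

\medskip
\noindent$2\Rightarrow1$. Apply $(*)$ to a class $f$ of degree $2d$ with nonzero image. The constant term of $I(gf)$ is $I(g^0f)$, where $g^0\in H_T^0(\Gamma;\eta)$ is the component of $g$ of degree $0$. Hence $g^0\neq0$, and $\Gamma$ is orientable by Lemma~\ref{lem:orientation}.

\medskip
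\noindent$1\Rightarrow4$. Take $\Psi$ from Lemma~\ref{lem:orientation} and put $\int f=I(\Psi f)$. By Proposition~\ref{prop:ABBV} this is an $R$-linear map $H_T^*(\Gamma)\to R$ of degree $-2d$. Its constant term therefore defines a linear form $\epsilon$ on $H^*(\Gamma)$ which vanishes outside degree $2d$. Let $0\neq a\in H^*(\Gamma)$ be represented by $f$, and take $g$ from $(*)$. Then $\Psi g$ is a class and $\int f\cdot\Psi g=I(gf)$, so the image $b\in H^*(\Gamma)$ of $\Psi g$ satisfies $\epsilon(ab)\neq0$. Thus the map $H^*(\Gamma)\to\Hom_\QQ(H^*(\Gamma),\QQ)$ defined by $\epsilon$ is injective. It is bijective because $H^*(\Gamma)$ has finite dimension.

\medskip
\noindent$1\Rightarrow3$. The duality just proved gives $\dim H^{2d}(\Gamma)=\dim H^0(\Gamma)=1$, and $\epsilon(\Th_v)=\Psi_v\neq0$ for every vertex $v$.

\medskip
\noindent Finally, $3\Rightarrow2$ is trivial, and $4\Rightarrow2$ holds because $H^0(\Gamma)\neq0$ forces $\epsilon\neq0$.
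\end{proof}

\section{Subgraphs and connectivity}\label{sec:conn}

In this section $\Gamma$ is orientable and $\int f=I(\Psi f)$ as above. We do not assume freeness.

For a subgraph $G\subset\Gamma$, let $H_T^*(G)\subset R^{V(G)}$ be defined by the congruences along the edges of $G$. The cohomology with compact support $H_{T,c}^*(G)$ of \cite{GKZ26} consists of those $f\in H_T^*(G)$ for which $\alpha_e$ divides $f_v$ whenever $v\in V(G)$ and $e\in E_v$ is not an edge of $G$. It is an ideal of $H_T^*(G)$. Extension by zero embeds it into $H_T^*(\Gamma)$, and it contains the Thom classes of all vertices and edges of $G$.

\begin{thm}[{\cite[Theorem 1.3]{GKZ26}}]
For every subgraph $G$, sending $g$ to $f\mapsto\int gf$ defines an isomorphism $H_T^*(G)\to\Hom_R(H_{T,c}^*(G),R)$.
\end{thm}

\begin{proof}
The map is injective because $\int g\Th_v=\Psi_vg_v$. Given $\lambda$, put $g_v=\Psi_v\lambda(\Th_v)$ for $v\in V(G)$. For an edge $e\colon v\to w$ of $G$ we have $\Psi_w=\eta(e)\Psi_v$, so \eqref{eq:Thom} gives $g_v-g_w=\Psi_v\alpha_e\lambda(\Th_e)$. Hence $g\in H_T^*(G)$. For $f\in H_{T,c}^*(G)$, only vertices of $G$ contribute to \eqref{eq:span}, and applying $\lambda$ yields $\lambda(f)=\int gf$.
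\end{proof}

Connectivity is deduced in \cite{GKZ26} from duality for subgraphs and freeness over a $2$-torus. It already follows from Proposition~\ref{prop:ABBV}.

\begin{thm}[{\cite[Theorem 1.4]{GKZ26}}]
Deleting a vertex never disconnects an orientable GKM graph. If $d\geq2$, neither does deleting an edge.
\end{thm}

\begin{proof}
For $S\subset V$ put $\sigma(S)=\sum_{v\in S}\Psi_v/\pi_v$. We claim that $\sigma(S)=0$ if fewer than $d$ edges leave $S$. Let $p$ be the product of the labels of these edges. The tuple $f$ which is $p$ on $S$ and $0$ elsewhere is a class of degree less than $2d$. So $p\,\sigma(S)=\int f$ is a polynomial of negative degree, hence zero.

Suppose that deleting $u$ disconnects $\Gamma$, and let $S$ be the vertex set of one of the components. Every component is adjacent to $u$, so the number $j$ of edges from $S$ to $u$ satisfies $0<j<d$. Exactly $j$ edges leave $S$, and exactly $d-j$ edges leave $S\cup\{u\}$. This gives the contradiction
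\[
\Psi_u/\pi_u=\sigma(S\cup\{u\})-\sigma(S)=0.
\]

Now let $d\geq2$ and $e\colon v\to w$. There is a second edge $e'\colon v\to w'$, and by the first part $w'$ is joined to $w$ by a possibly constant path avoiding $v$. So $v$ and $w$ remain connected when $e$ is deleted.
\end{proof}

\end{document}
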